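\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\W}{\mathbb W}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\Hy}{\mathscr H}
\newcommand{\HB}{\mathscr H_{B_d}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bu}{\bullet}
\newcommand{\A}{\mathsf A}
\newcommand{\G}{\mathcal G}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
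\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\title[$\imath$Schur duality beyond semisimplicity]{Super $\imath$Schur duality of type AIII beyond semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen established a double centralizer property between the $\imath$quantum supergroup $\Ui$ of type AIII and the Hecke algebra of type B with generic parameters $Q,q$. We determine exactly when it holds in characteristic zero, for arbitrary $Q$ and any $q$ which is not a root of unity. The algebra $\Ui$ always maps onto the centralizer of the Hecke algebra. The other half of the duality holds in all tensor degrees outside an explicit finite set of values of $Q$. At each of these values it holds precisely below an explicit degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
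\tableofcontents

\section{Introduction}

\subsection{Background}

The Schur--Jimbo duality \cite{Jim86} has a super version \cite{Mi06} and a type B version. In the latter, the quantum group is replaced by one of Letzter's coideal subalgebras \cite{Let99,Ko14}; see \cite{BW18,ES18,BWW18,SW23}. Shen \cite[\S 5]{Sh22} combined the two. He constructed commuting actions
\[
\Ui\stackrel{\Psi}{\curvearrowright}\W^{\otimes d}\stackrel{\Phi}{\curvearrowleft}\HB
\]
of an $\imath$quantum supergroup of type AIII and the Hecke algebra of type B, and proved over $\mathbb Q(Q,q)$ that
\begin{align}
\Psi(\Ui)&=\End_{\HB}(\W^{\otimes d}),\label{eq:first}\\
\Phi(\HB)&=\End_{\Ui}(\W^{\otimes d}).\label{eq:second}
\end{align}

His proof deforms a multiplicity-free decomposition, and so relies on semisimplicity. Later dualities of this kind, for the $q$-Brauer algebra \cite{SW24} and in affine type \cite{Cui26}, also assume semisimple or generic parameters. The right-hand side of \eqref{eq:first} is studied in \cite{CL22} for diagrams without black nodes.

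Two results bear on the non-semisimple case. Brundan and Kleshchev \cite{BK08} proved a purely even, degenerate analogue, with finite $W$-algebras in place of $\Ui$, for all parameters. On the other hand, the symmetric group does not always generate the invariants of the general linear supergroup in positive characteristic \cite{CEKO22}.

\subsection{Goal}

Let the ground field have characteristic zero, and let $q$ not be a root of unity. Then $\HB$ is semisimple unless $Q^2=-q^{2k}$ with $k\in\Z$ and $|k|<d$ \cite{DJ92}. Our goal is to decide \eqref{eq:first} and \eqref{eq:second} for every $Q$, every $d$ and every Satake diagram of \cite{Sh22}. We also drop the assumption made there that the number of odd black nodes is even.

\subsection{Main results}

The standard basis of $\W$ consists of $r=r_0+r_1$ pairs of white vectors and $m=m_0+m_1$ black vectors, where the subscript records the parity. Put
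\[
\sa=r_0+m_0,\qquad \sfb=r_1+m_1,\qquad \mathfrak k=\gl(\sa|\sfb)\oplus\gl(r_0|r_1).
\]

We first show that \eqref{eq:first} holds for all $Q$ and $d$ (Theorem~\ref{thm:first}).

Our main result (Theorem~\ref{thm:main}) is that
\begin{center}
\emph{\eqref{eq:second} fails if and only if $Q^2=-q^{2k}$ for some $k\in\Z$ and $d\geq d_0$,}
\end{center}
where $d_0=d_0(r_0,r_1,m_0,m_1;k)$ is defined as follows. If $k=0$ or $k=m_0-m_1$, then $d_0=\infty$. If $0\neq k>m_0-m_1$, put $j=k-m_0$ and $D=\sa\sfb+r_0r_1+m$, and use the first line that applies in
\begin{equation}\label{eq:d0}
d_0=\begin{cases}
D+r+1 & \text{if } k<0,\ m_0=0,\ r_0\geq1,\\
D+r+3 & \text{if } j=0,\ r_0,r_1\geq1,\\
D+2j+2 & \text{if } 1\leq j\leq r-3,\ r_0,r_1\geq2,\\
D+r+j+1 & \text{if } 1\leq j\leq r-1,\ r_0,r_1\geq1,\\
\infty & \text{otherwise.}
\end{cases}
\end{equation}
If $k<m_0-m_1$, then $d_0=d_0(r_1,r_0,m_1,m_0;-k)$.

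Thus each diagram has only finitely many exceptional values of $Q$, although infinitely many values make some $\HB$ non-semisimple. In the purely even case there are none, so the dualities of \cite{BWW18,SW23} hold for all $Q$. If $r_0,r_1\geq1$, there always are some. For instance, for the pair $\gl(2|2)\supset\gl(1|1)\oplus\gl(1|1)$ the duality fails exactly when $Q^2=-q^{\pm2}$ and $d\geq6$.

The proof of \eqref{eq:first} is a triangularity argument in the style of \cite{BLM90}. For \eqref{eq:second} we use the description of $\HB$ by Khovanov's arc algebras, due to Brundan, Kleshchev and Stroppel \cite{BK09,BS3}. We find the indecomposable summands of $\W^{\otimes d}$ by an induction modelled on Demazure crystals \cite{Ka93}. This turns \eqref{eq:second} into a question about crossingless matchings with prescribed numbers of arcs inside two intervals. The case of one interval contains the fact that the center of the arc ring is generated by dots \cite{Kh04}. All failures come from the interaction of the two intervals.

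We do not treat roots of unity or positive characteristic. At $q=1$ the latter case contains a question left open in \cite{CEKO22}.

\subsection{Organization}

Section~\ref{sec:QSP} sets up the two actions, and Section~\ref{sec:first} proves \eqref{eq:first}. In Section~\ref{sec:arc} we translate \eqref{eq:second} into the language of arc algebras. Section~\ref{sec:red} reduces the problem to one family of pairs of matchings, which is analyzed in Section~\ref{sec:twist}. The main theorem is proved in Section~\ref{sec:main}.

\section{Quantum supersymmetric pair of type AIII}\label{sec:QSP}

The equalities \eqref{eq:first} and \eqref{eq:second} are unaffected by field extension, and $\mathbb Q(Q,q)$ embeds in $\C$. We therefore take $Q,q\in\C^\times$, with $q$ not a root of unity.

\subsection{The $\imath$quantum supergroup}

We follow the conventions of \cite{Sh22}. Let $n=m/2$ and
\[
\I=\{\tfrac12-n-r,\ldots,n+r-\tfrac12\},\qquad I=\{1-n-r,\ldots,n+r-1\}.
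\]
The elements of absolute value less than $n$ form the black subsets $\I_\bu$ and $I_\bu$. The others form the white subsets $\I_\circ$ and $I_\circ$. Fix a parity $p:\I\to\Z/2$ with $p(a)=p(-a)$ for $a\in\I_\circ$, and put $p(i)=p(i-\frac12)+p(i+\frac12)$ for $i\in I$. Let $\alpha_i=\epsilon_{i-\frac12}-\epsilon_{i+\frac12}$ and $(\epsilon_a,\epsilon_b)=(-1)^{p(a)}\delta_{ab}$.

Let $\U$ be the corresponding quantum general linear supergroup, with generators $E_i,F_i,q^h$ and the parity operator $\varrho$. It is a Hopf algebra in which $q^h$ and $\varrho$ are group-like and
\[
\Delta(E_i)=E_i\otimes1+\varrho^{p(i)}K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+\varrho^{p(i)}\otimes F_i.
\]
The natural module $\W$ has basis $\{w_a\mid a\in\I\}$, with
\begin{gather*}
E_iw_a=\delta_{a,i+\frac12}w_{a-1},\qquad F_iw_a=\delta_{a,i-\frac12}w_{a+1},\\
K_iw_a=q^{(\alpha_i,\epsilon_a)}w_a,\qquad \varrho w_a=(-1)^{p(a)}w_a.
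\end{gather*}

Let $\U_\bu$ be generated by $\varrho$ and $E_i,F_i,K_i^{\pm1}$ $(i\in I_\bu)$. The algebra $\Ui$ is generated by $\U_\bu$, the Cartan elements $q^{\pm(\epsilon_a^\vee+\epsilon_{-a}^\vee)}$ $(a\in\I_\circ)$ and $q^{\pm2\epsilon_a^\vee}$ $(a\in\I_\bu)$, and
\[
B_i=F_i+\varsigma_iZ_iK_i^{-1}+\delta_{i,0}\frac{Q-Q^{-1}}{q-q^{-1}}K_i^{-1}\qquad(i\in I_\circ).
\]
For $|i|>n$ we take $Z_i=E_{-i}$ and $\varsigma_i=(-1)^{p(i)}$. Let $\varepsilon=(-1)^{p(n+\frac12)}$. If $m=0$, we take $Z_0=E_0$ and $\varsigma_0=q^{-\varepsilon}$. If $m>0$, we take
\[
Z_{-n}=\ad(E_{1-n}\cdots E_{n-1})(E_n),\qquad Z_n=\ad(E_{n-1}\cdots E_{1-n})(E_{-n}).
\]
Then $Z_nK_n^{-1}w_{n-\frac12}=\hslash w_{-n-\frac12}$ for some $\hslash\in\pm q^\Z$, and we set $\varsigma_{-n}=\varepsilon Q$ and $\varsigma_n=\varepsilon Q^{-1}\hslash^{-1}$. The $Z_i$ are the elements $T_{w_\bu}(E_{\tau i})$ of \cite{Sh22}, written as iterated commutators. This form makes sense for all parities of the black nodes.

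\subsection{Bimodule structure}

The Hecke algebra $\HB$ has generators $H_0,\ldots,H_{d-1}$. They satisfy the type B braid relations and
\[
(H_0-Q)(H_0+Q^{-1})=0,\qquad (H_i-q)(H_i+q^{-1})=0\quad(i>0).
\]
By \cite[\S5]{Sh22}, it acts on $\W^{\otimes d}$ from the right. The generator $H_0$ acts on the first factor by
\[
w_a\mapsto Qw_a\quad(a\in\I_\bu),\qquad
w_a\mapsto(-1)^{p(a)}w_{-a}+\delta_{a>0}(Q-Q^{-1})w_a\quad(a\in\I_\circ).
\]
For $i>0$, $H_i$ acts on the factors $i,i+1$ by
\[
w_a\otimes w_b\mapsto(-1)^{p(a)p(b)}w_b\otimes w_a+\delta_{a<b}(q-q^{-1})w_a\otimes w_b\qquad(a\neq b).
\]
It multiplies $w_a\otimes w_a$ by $q$ if $a$ is even, and by $-q^{-1}$ if $a$ is odd.

\begin{lemma}[cf. {\cite[\S5]{Sh22}}]
The actions of $\Ui$ and $\HB$ commute.
\end{lemma}

\begin{proof}
The $H_i$ with $i>0$ commute with $\U$ \cite{Mi06,Sh22}. The Hopf algebra identity
\[
\Delta(\ad(u)z)=\sum u_{(1)}z_{(1)}S(u_{(3)})\otimes\ad(u_{(2)})z_{(2)}
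\]
gives $\Delta(B_i)-B_i\otimes K_i^{-1}\in(\U_\bu+\U_\bu K_{-i}K_i^{-1})\otimes\U$. On $\W$, the operator $H_0$ commutes with $\U_\bu$, with $K_{-i}K_i^{-1}$ and with the Cartan generators. It remains to treat $B_i$ on $\W$.

For $|i|>n$, the element $B_i$ sends $w_{i-\frac12}\mapsto w_{i+\frac12}$ and $w_{\frac12-i}\mapsto(-1)^{p(i)}w_{-\frac12-i}$, and kills the other basis vectors. For $m>0$, the nonzero values of $B_{\pm n}$ are
\begin{gather*}
B_{-n}w_{-n-\frac12}=w_{\frac12-n},\qquad B_{-n}w_{n+\frac12}=\varepsilon Qw_{\frac12-n},\\
B_nw_{n-\frac12}=w_{n+\frac12}+\varepsilon Q^{-1}w_{-n-\frac12}.
\end{gather*}
For $m=0$, the element $B_0$ acts as $\varepsilon H_0$ plus a scalar on the span of $w_{\pm\frac12}$, and as a scalar on the span of the other basis vectors. Each of these operators commutes with $H_0$.
\end{proof}

For a partition $\kappa$ of $e$, let $S^\kappa$ be the simple module of the semisimple algebra $\Hy_{\mathfrak S_e}$. We regard it as an $\Hy_{B_e}$-module by $H_0\mapsto Q$. Call an $\HB$-module \emph{basic} if it is a direct sum of modules $\Ind(S^\kappa\boxtimes S^{\kappa'})$ induced from subalgebras $\Hy_{B_e}\otimes\Hy_{\mathfrak S_{d-e}}$.

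Let $\W_\bu$ be the span of the black basis vectors, and $\W_<$ the span of the $w_a$ with $a\in\I_\circ$ and $a<0$. Then
\begin{equation}\label{eq:ind}
\W^{\otimes d}\cong\bigoplus_{e=0}^d\Ind\big(\W_\bu^{\otimes e}\boxtimes\W_<^{\otimes(d-e)}\big).
\end{equation}
Indeed, the subspaces $\W_\bu^{\otimes e}\otimes\W_<^{\otimes(d-e)}$ generate $\W^{\otimes d}$, and both sides have dimension $(m+2r)^d$. In particular $\W^{\otimes d}$ is basic.

\begin{lemma}\label{lem:mackey}
The dimension of the space of homomorphisms between two basic modules is the same as at $Q=q=1$. In particular, $\End_{\HB}(\W^{\otimes d})$ has the dimension of the supersymmetric power $S^d(\mathfrak k)$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity and the Mackey formula \cite[\S9.1]{GP00}, this space is a direct sum, over double cosets, of spaces of homomorphisms over parabolic subalgebras. The reflection $s_0$ is conjugate to no other simple reflection. So if such a subalgebra contains $H_0$, then $H_0$ acts by $Q$ on both modules. Each summand is therefore computed over a semisimple Hecke algebra of type A, and has the same dimension as for the symmetric group.

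At $Q=q=1$, the operator $H_0$ is an involution of $\W$ with centralizer $\mathfrak k$. Hence the centralizer of the Weyl group is $(\mathfrak k^{\otimes d})^{\mathfrak S_d}$.
\end{proof}

\section{The centralizer of the Hecke algebra}\label{sec:first}

Write $M_f=w_{f(1)}\otimes\cdots\otimes w_{f(d)}$ for $f\in\I^d$. The \emph{type} of a pair $(g,f)$ is the matrix $(A_{ab})_{a\neq b}$, where $A_{ab}=\#\{i\mid g(i)=a,\ f(i)=b\}$. Put
\[
\sigma_{ab}(A)=\sum_{a'\geq a,\ b'\leq b}A_{a'b'}\quad(a>b),\qquad
\sigma_{ab}(A)=\sum_{a'\leq a,\ b'\geq b}A_{a'b'}\quad(a<b).
\]
Define a partial order by $A'\preceq A$ if $\sigma_{ab}(A')\leq\sigma_{ab}(A)$ for all $a\neq b$.

Let $\mathcal R$ consist of the pairs $(a,b)$ with $a>b$, together with the pairs $a<b$ in $\I_\bu$. Set $e_{ab}=F_{a-\frac12}\cdots F_{b+\frac12}$ if $a>b$, and $e_{ab}=E_{a+\frac12}\cdots E_{b-\frac12}$ if $a<b$. Consider the matrices $A\in\N^{\mathcal R}$ with $A_{ab}\leq1$ whenever $p(a)\neq p(b)$. Let $u_A$ be the product of the $e_{ab}^{A_{ab}}$, acting in the following order:
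\begin{itemize}
\item first the factors with $a<b$, by increasing $b$ and then by increasing $a$;
\item then the factors with $a>b$, by decreasing $b$ and then by decreasing $a$.
\end{itemize}

\begin{lemma}\label{lem:tri}
Let $(g,f)$ have type $A'$. The coefficient of $M_g$ in $u_AM_f$ vanishes unless $A'\preceq A$, and it is nonzero if $A'=A$.
\end{lemma}

\begin{proof}
A Chevalley generator acts as a sum of operators, each changing one entry of $f$ by one step, with coefficients in $\pm q^\Z$. Let $a>b$. An entry going from at most $b$ to at least $a$ makes the step $b\to b+1$ no later than the step $a-1\to a$. By our choice of order, the factor $e_{a'b'}$ performing the latter step has $a'\geq a$ and $b'\leq b$. Each factor performs this step at most once, so $\sigma_{ab}(A')\leq\sigma_{ab}(A)$. The case $a<b$ is symmetric.

Suppose $A'=A$. The total displacement equals the number of generators in $u_A$, so every entry moves monotonically. Consider the first factor $e_{ab}$ with $a>b$. No increasing entry starts above $b$, and none starting at $b$ ends above $a$. So this factor carries a single entry from its initial value to its final value. By induction and symmetry, the same holds for every factor.

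It remains to sum over the orders in which the $A_{ab}$ equal factors are assigned to the entries. If $A_{ab}>1$ then $p(a)=p(b)$, and each inversion contributes the same factor $q^{\pm2}$. The coefficient is therefore in $\pm q^\Z\prod[A_{ab}]!$, which does not contain $0$.
\end{proof}

\begin{theorem}\label{thm:first}
For all $Q$ and $d$ we have $\Psi(\Ui)=\End_{\HB}(\W^{\otimes d})$.
\end{theorem}

\begin{proof}
Let $\bar\I$ be obtained from $\I$ by identifying $a$ with $-a$ for $a\in\I_\circ$. The $\imath$-weight of $f$ is the multiset of its entries in $\bar\I$. The Cartan generators separate $\imath$-weights, so the projections $1_\zeta$ onto the $\imath$-weight spaces lie in $\Psi(\Ui)$.

Consider the pairs $(A,\zeta)$ for which some $(g,f)$ has type $A$ and $f$ has $\imath$-weight $\zeta$. The operators $u_A1_\zeta$ are linearly independent: in a relation, choose a maximal $A$ and apply Lemma~\ref{lem:tri}. These pairs correspond to the monomials of degree $d$ in supercommuting variables indexed by $\mathcal R\sqcup\bar\I$. There are $(r+m)^2+r^2$ variables, and $2\sa\sfb+2r_0r_1$ of them are odd. So there are $\dim S^d(\mathfrak k)$ pairs.

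Grade $\W$ by $\deg w_a=a$ for $a\in\I_\circ$ and $\deg w_a=0$ for $a\in\I_\bu$. For $i\in I_\circ$, the element $F_i$ has positive degree, while all terms of $B_i-F_i$ have degree at most $0$. Replacing these $F_i$ by $B_i$ in $u_A1_\zeta$ gives an element of $\Psi(\Ui)$ with leading term $u_A1_\zeta$. Hence $\dim\Psi(\Ui)\geq\dim S^d(\mathfrak k)$, and Lemma~\ref{lem:mackey} finishes the proof.
\end{proof}

So \eqref{eq:second} depends only on the $\HB$-module $\W^{\otimes d}$, and it holds whenever $\HB$ is semisimple. Replacing $q$ by $-q^{-1}$ and reversing all parities changes neither the algebra $\HB$ nor, by \eqref{eq:ind}, this module. It replaces $k$ by $-k$. From now on we may therefore assume that
\begin{equation}\label{eq:k}
Q^2=-q^{2k},\qquad k\geq m_0-m_1.
\end{equation}

\section{Tensor space and arc algebras}\label{sec:arc}

\subsection{Arc algebras}

A \emph{frame} is a row of vertices divided into three consecutive intervals $\Pi,V,N$. We call $\Pi$ and $N$ the \emph{platforms} and the vertices of $V$ \emph{free}, and we put $k=|N|-|\Pi|$. A \emph{matching} $g$ is a crossingless perfect matching of the frame, and $g(z)$ denotes the partner of $z$. An arc inside $V$ is a \emph{cup}. An arc from $V$ to $\Pi$ is a \emph{$\wedge$-ray}, and an arc from $V$ to $N$ is a \emph{$\vee$-ray}.

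A matching is \emph{admissible} if no arc lies inside a platform. It then has $k$ more $\vee$-rays than $\wedge$-rays. It is \emph{maximal} if, in addition, all its rays are of one kind. An \emph{orientation} of $g$ labels the ends of each arc by $\vee$ and $\wedge$, one each, so that $\Pi$ is labelled $\vee$ and $N$ is labelled $\wedge$.

Two matchings are related by a \emph{saddle} if they differ in exactly two arcs. The least number $\partial(g,h)$ of saddles leading from $g$ to $h$ equals the number of arcs of $g$ minus the number of circles of $g\cup h$. We say that $h$ is \emph{between} $g$ and $l$ if $\partial(g,h)+\partial(h,l)=\partial(g,l)$.

A set $\beta$ of disjoint non-crossing arcs is \emph{closed} if every vertex under one of its arcs lies on one of its arcs. Let $\beta*g$ be the matching which consists of $\beta$ and of the arcs joining the two ends of each path in $g\cup\beta$.

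\begin{lemma}\label{lem:between}
\leavevmode
\begin{enumerate}
\item If $\beta$ is closed and $\beta\subset h$, then $\beta*g$ is between $g$ and $h$.
\item If $h$ is between $g$ and $l$, then every common orientation of $g$ and $l$ orients $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Insert the arcs of $\beta$ one at a time, innermost first. Each step is trivial, or is a saddle which splits off a circle from the union with $h$.

(2) Each saddle on a shortest path from $g$ to $l$ splits a circle of the union with $l$. On an oriented circle, the label of a vertex depends only on the parity of its position. Every arc joins positions of opposite parity, so the orientation survives each saddle.
\end{proof}

The arc algebra $\A$ of the frame is the quotient of Khovanov's algebra \cite{Kh02} by the idempotents $e_g$ of the non-admissible matchings and by the dots on the platforms \cite{CK14,BS1}. We use the following facts; see \cite{BS1} for (A1) and (A2), and \cite[\S4, \S6]{BS2} for (A3) and (A4).

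\begin{enumerate}
\item[(A1)] The algebra $\A$ is graded. Each vertex $z$ gives a central element $\xi_z$ of degree $2$, called a \emph{dot}. We have $e_g\A e_h=0$ if some circle of $g\cup h$ meets one platform twice, or equivalently if $g$ and $h$ have no common orientation. Otherwise $e_g\A e_h$ is generated over the dots by an element $1_{gh}$ of degree $\partial(g,h)$. Its defining relations are $\xi_z^2=0$, $\xi_z=\xi_{z'}$ for $z,z'$ on one circle, and $\xi_z=0$ for $z$ in a platform. There is an anti-involution which fixes the dots and exchanges $1_{gh}$ with $1_{hg}$.

\item[(A2)] If $h$ is between $g$ and $l$, then $1_{gh}1_{hl}=1_{gl}$. Otherwise this product is $1_{gl}$ times a homogeneous polynomial of positive degree in the dots lying off the arcs common to $g,h,l$. If $h$ is obtained by a saddle on the two arcs of $g$ through $z$ and $z'$, then $1_{gh}1_{hg}=(\xi_z+\xi_{z'})e_g$.

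\item[(A3)] Let $\omega$ be a cup on two adjacent vertices, and let $\A^0$ be the algebra of the frame without them. Inserting $\omega$ gives a homomorphism $\iota:\A^0\to\A$ and a functor $\iota:\A^0e_g\mapsto\A e_{\iota g}$ on projective modules. This functor has a right adjoint $\cap$. If $\omega*g=\iota g_0$, then $\cap(\A e_g)$ is two copies of $\A^0e_{g_0}$ when $\omega\in g$, and one copy otherwise.

\item[(A4)] If $c$ is maximal, then $e_c\A\cong(\A e_c)^*$ as right modules.
\end{enumerate}

\subsection{The Hecke algebra}

To a bipartition $(\lambda,\mu)$ attach the sets $\{\lambda_i-i+1\}_{i\geq1}$ and $\{\mu_i-i+1-k\}_{i\geq1}$. Label an integer by $\vee$, $\wedge$, $\times$ or $\circ$ according as it lies in the first set only, the second only, both or neither. Replacing each $\vee$ and $\wedge$ by a free vertex $\bu$ gives the \emph{block} of $(\lambda,\mu)$. Its \emph{degree} is $|\lambda|+|\mu|$.

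A \emph{diagram} is a block together with an admissible matching of its free vertices. Here the platforms are taken large enough, and arcs between them are ignored. The orientations of a diagram are bipartitions.

\begin{theorem}[\cite{BK08,BK09,BS2,BS3}]\label{thm:BS}
Over the direct sum of the arc algebras of the blocks of degree $d$, there is a projective module $\mathbf P_d$ with the following properties.
\begin{enumerate}
\item Its indecomposable summands are precisely the $\A e_c$ with $c$ maximal, and $\End(\mathbf P_d)\cong\HB$.
\item The functor $\Hom(\mathbf P_d,-)$ is fully faithful on projective modules. Put $Y_g=\Hom(\mathbf P_d,\A e_g)$.
\item Let $\mathsf F_i$ be the summand of induction on which the last Jucys--Murphy element $Q^{-1}H_{d-1}\cdots H_0\cdots H_{d-1}$ has generalized eigenvalue $q^{2i}$. It acts on the $Y_g$ by changing the diagram at $(i,i+1)$. It moves a vertex by $\bu\,\circ\mapsto\circ\,\bu$ or $\times\,\bu\mapsto\bu\,\times$, replaces $\times\,\circ$ by a cup, acts as $\cap$ for $\bu\,\bu\mapsto\circ\,\times$, and is zero otherwise.
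\end{enumerate}
\end{theorem}

Let $\Lambda$ be the ring of symmetric functions, and identify $(\lambda,\mu)$ with the element $s_\lambda\otimes s_\mu$ of the orthonormal basis of $\Lambda\otimes\Lambda$. Let $\mathsf f_i$ be the operator which replaces $i$ by $i+1$ in one of the two sets, in all possible ways. Let $[Y_g]$ be the sum of the orientations of $g$. These elements are unitriangular in the basis, hence linearly independent. For direct sums $Y,Y'$ of modules $Y_g$ we have
\begin{equation}\label{eq:pair}
\dim\Hom(Y,Y')=([Y],[Y']),\qquad[\mathsf F_iY]=\mathsf f_i[Y].
\end{equation}

The bipartition $(\kappa,\varnothing)$ is the only orientation of a diagram $g_\kappa$ without cups. By \eqref{eq:pair}, $Y_{g_\kappa}$ has the formal character of the simple module $S^\kappa$. Hence $Y_{g_\kappa}\cong S^\kappa$.

\subsection{Summands of the tensor space}

For a diagram $g$ and $z\in\Z$, let $\phi_g(z)$ be the number of symbols $\times$, cups and rays which meet the integers greater than $z$. Define $\psi_g(z)$ in the same way, but without counting the $\vee$-rays. Put
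\[
x=\sfb-\sa,\qquad y=r_1-r_0-k,\qquad\text{so that}\quad x-y=k-m_0+m_1\geq0.
\]

\begin{proposition}\label{prop:summands}
The module $\W^{\otimes d}$ is a direct sum of modules $Y_g$. A diagram $g$ of degree $d$ occurs if and only if it has at most $m_1$ $\wedge$-rays, $\phi_g(x)\leq\sa$ and $\psi_g(y)\leq r_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Each $\Ind(S^\kappa\boxtimes S^{\kappa'})$ is a summand of a sum of modules $\mathsf F_{i_1}\cdots\mathsf F_{i_s}S^\kappa$. This proves the first claim.

Lift the basic modules to $\C[[\mathsf z]]$, replacing $Q$ by $Q(1+\mathsf z)$. By Lemma~\ref{lem:mackey}, homomorphism spaces between the lifts commute with specialization. The same then holds for their summands, which include lifts of the $\mathsf F_{i_1}\cdots\mathsf F_{i_s}S^\kappa$.

Over the fraction field the Hecke algebra is semisimple. There the latter modules have characters $\mathsf f_{i_1}\cdots\mathsf f_{i_s}(s_\kappa\otimes1)$. These elements span $\Lambda\otimes\Lambda$, by induction on the degree of the second factor. So by \eqref{eq:pair}, $[\W^{\otimes d}]$ is the character of $\W^{\otimes d}$ over the fraction field.

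By \eqref{eq:ind} and \cite{BR87}, this character is a combination, with positive coefficients, of all elements of degree $d$ of the form
\[
\Delta(h_{l_1}\cdots h_{l_{r_0}}\,e_{l'_1}\cdots e_{l'_{r_1}})\,(s_\kappa\otimes1),\qquad\kappa_{m_0+1}\leq m_1.
\]
By the Pieri rules, multiplication by $\sum_l\Delta(h_l)$ is the product of the $\exp(\mathsf f_i)$ applied in increasing order of $i$. For $\sum_l\Delta(e_l)$ the order is decreasing. So $g$ occurs if and only if it is reached from such a $g_\kappa$ by $r_0$ increasing and $r_1$ decreasing sweeps of powers of the $\mathsf F_i$.

\emph{Step 2.} Call $\Theta:\Z\to\Z$ a \emph{profile} if $\Theta(z-1)-\Theta(z)\in\{0,1\}$ for all $z$. Both $\phi_g$ and $\psi_g$ are profiles. Let $\Theta^{(i)}$ be the largest profile which agrees with $\Theta$ away from $i$. Let $\mathcal D(\Theta_1,\Theta_2)$ be the set of diagrams with at most $m_1$ $\wedge$-rays such that $\phi_g\leq\Theta_1$ and $\psi_g\leq\Theta_2$. We claim that the powers of $\mathsf F_i$, applied to $\mathcal D(\Theta_1,\Theta_2)$, produce exactly $\mathcal D(\Theta_1^{(i)},\Theta_2^{(i)})$.

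The moves of Theorem~\ref{thm:BS}(3) increase neither the number of $\wedge$-rays nor the values of $\phi$ and $\psi$ away from $i$. This gives one inclusion.

Conversely, let $g\in\mathcal D(\Theta_1^{(i)},\Theta_2^{(i)})$. At $(i,i+1)$, replace a cup or $\circ\,\times$ by $\times\,\circ$, replace $\circ\,\bu$ by $\bu\,\circ$, and replace $\bu\,\times$ by $\times\,\bu$. In all other cases do nothing. The resulting diagram $g'$ produces $g$, and has the same $\phi$ and $\psi$ away from $i$.

The function $\phi$ drops exactly at the symbols $\times$, the right ends of cups and the rays. The same holds for $\psi$, with $\wedge$-rays only. By planarity, neither $\phi_{g'}$ nor $\psi_{g'}$ drops at $i+1$ without dropping at $i$. So the inequalities at $i\pm1$ imply those at $i$, and $g'\in\mathcal D(\Theta_1,\Theta_2)$. The claim follows.

\emph{Step 3.} Put $\Theta_{s,s'}(z)=\max(s,s'-z)$. The diagrams in $\mathcal D(\Theta_{m_0,m_1},\Theta_{0,-k})$ have $\mu=\varnothing$ in every orientation. By \eqref{eq:k}, they are exactly the $g_\kappa$ with $\kappa_{m_0+1}\leq m_1$.

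An increasing sweep turns $\Theta_{s,s'}$ into $\Theta_{s+1,s'}$, and a decreasing sweep turns it into $\Theta_{s,s'+1}$. In degrees at most $d$ the sweeps may be taken finite: for large $|i|$, the functor $\mathsf F_i$ vanishes and the inequalities at $i$ are automatic. We arrive at $\mathcal D(\Theta_{\sa,\sfb},\Theta_{r_0,r_1-k})$. Finally, a profile is bounded by $\Theta_{s,s'}$ if and only if its value at $s'-s$ is at most $s$.
\end{proof}

\subsection{A criterion}

A \emph{datum} is a frame, a division of $V$ into consecutive intervals $L,C,R$, and two integers $\rho_L,\rho_R$. Put $\hL=\Pi\cup L$. Let $\gamma_L(g)$ and $\gamma_R(g)$ be the numbers of arcs of $g$ inside $\hL$ and inside $R$. These arcs are called \emph{internal}, and they form a closed set $\alpha(g)$. The other vertices of $\hL\cup R$ are called \emph{exposed}. Define
\begin{gather*}
\G=\{g\mid\gamma_L(g)\geq\rho_L,\ \gamma_R(g)\geq\rho_R\},\qquad f=\sum_{g\in\G}e_g,\\
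\mult:\ T(c,c')=e_c\A f\otimes_{f\A f}f\A e_{c'}\longrightarrow e_c\A e_{c'}.
\end{gather*}
A pair $(c,c')$ of maximal matchings is \emph{good} if $\mult$ is injective. By (A1), this condition is symmetric in $c$ and $c'$. The datum is \emph{good} if all such pairs are good, and \emph{bad} otherwise.

Each block determines a datum. Take $|\Pi|=m_1$ and $|N|=m_1+k$. Let $L,C,R$ be the sets of free vertices in $(-\infty,y]$, $(y,x]$ and $(x,\infty)$. Let $o_L,o_C$ be the numbers of symbols $\circ$ in the first two intervals, and $\chi_C,\chi_R$ the numbers of symbols $\times$ in the last two. Put
\[
\rho_L=|L|+o_L-r_1,\qquad\rho_R=|R|+\chi_R-\sa.
\]

\begin{proposition}\label{prop:criterion}
The equality \eqref{eq:second} holds if and only if all blocks of degree $d$ are good.
\end{proposition}

\begin{proof}
The admissible matchings of this frame are the diagrams with at most $m_1$ $\wedge$-rays. By \eqref{eq:k} they include all maximal ones. We have
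\[
\phi_g(x)=\sa+\rho_R-\gamma_R(g),\qquad\psi_g(y)=r_0+\rho_L-\gamma_L(g).
\]
For the second formula, note that the set attached to $\mu$ has $r_0-r_1$ more elements greater than $y$ than gaps at most $y$. So by Proposition~\ref{prop:summands}, the summands of $\W^{\otimes d}$ are the $Y_g$ with $g\in\G$ admissible.

By Theorems~\ref{thm:first} and \ref{thm:BS} and Morita equivalence, \eqref{eq:second} says that all maps
\[
e_{c'}\A e_c\longrightarrow\Hom_{f\A f}(e_c\A f,e_{c'}\A f)
\]
with $c,c'$ maximal are surjective. By (A4), these maps are dual to $\mult$.
\end{proof}

\begin{example}
Let $r_0=r_1=1$, $m=0$ and $k=1$. The block of $((2,1),(2,1))$ has five free vertices, and $\G$ contains only the matching $g$ with cups $(12),(45)$. Let $c$ have cups $(14),(23)$, and let $c'$ have cups $(25),(34)$. Then $e_c\A e_g$ and $e_{c'}\A e_g$ are both the one-dimensional module of the local algebra $e_g\A e_g$. Isomorphisms in both directions cannot come from $\A$, since $e_c\A e_{c'}\A e_c$ is nilpotent. So \eqref{eq:second} fails for $d=6$.
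\end{example}

\section{Reduction lemmas}\label{sec:red}

In this section and the next, the datum is arbitrary. We write $T=T(c,c')$, and $[g]=1_{cg}\otimes1_{gc'}$ for $g\in\G$. Let $\G^L\subset\G$ and $T^L\to T$ be obtained by moving the last vertex of $L$ into $C$, keeping $\rho_L$ and $\rho_R$. Define $\G^R$ and $T^R$ in the same way with the first vertex of $R$.

\subsection{Removing cups}

\begin{lemma}\label{lem:slide}
\leavevmode
\begin{enumerate}
\item If each arc of a closed set $\beta$ lies inside $\hL$, $C$ or $R$, then passing from $g$ to $\beta*g$ decreases neither $\gamma_L$ nor $\gamma_R$.
\item The algebra $f\A f$ is generated over the dots by the $1_{gh}$ with $g,h\in\G$ and $\partial(g,h)\leq1$.
\item The elements $[g]$ generate $T$ over the dots. If $g'\in\G$ is between $g$ and $c$, or between $g$ and $c'$, then $[g]$ is a multiple of $[g']$ by a polynomial in the dots.
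\end{enumerate}
\end{lemma}

\begin{proof}
(1) Insert one arc, inside one of the three intervals. The two old arcs meet this interval, so neither lies inside another one. If both lie inside this interval, then so do both new arcs.

(2) Go from $h$ to $\alpha(g)*h$ and then to $g$, inserting one arc at a time. This is a shortest path by Lemma~\ref{lem:between}, and it stays in $\G$ by (1). Now use (A2).

(3) Write $1_{cg}=1_{cg'}1_{g'g}$ and move the second factor across the tensor product. The other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:cup}
Suppose $c=\iota c_0$, where the inserted cup lies inside $L$, $C$ or $R$. Delete its two vertices, and lower $\rho_L$ (resp.\ $\rho_R$) by one if they lie in $L$ (resp.\ $R$). Then $T(c,c')\cong T^0(c_0,\cap c')$, compatibly with $\mult$, where $T^0$ is formed in the smaller datum and extended additively. In particular, $(c,c')$ is good if the smaller datum is good.
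\end{lemma}

\begin{proof}
Let $P=\A f$ and $P^0=\A^0f^0$. The summands of $\iota P^0$ are summands of $P$. By Lemma~\ref{lem:slide}(1), the indecomposable summands of $\cap P$ are summands of $P^0$. So by (A3), both spaces are isomorphic to
\[
\Hom(\A^0e_{c_0},P^0)\otimes_{f^0\A^0f^0}\Hom(\iota P^0,P)\otimes_{f\A f}\Hom(P,\A e_{c'}).
\]
Finally, every nonzero summand of $\cap(\A e_{c'})$ again belongs to a maximal matching.
\end{proof}

\begin{lemma}\label{lem:circle}
Suppose that $c=\iota c_0$ and $c'=\iota c'_0$, where the inserted cup $\omega$ joins the last vertex $z$ of $L$ to the first vertex $z+1$ of $C$. If $(c_0,c'_0)$ is good both for $(\rho_L,\rho_R)$ and for $(\rho_L-1,\rho_R)$, then $(c,c')$ is good. The mirror statement holds for $R$.
\end{lemma}

\begin{proof}
Denote the objects attached to the two smaller data by $\G_0\subset\G_1$ and $T_0\to T_1$. Let $J=\iota\mult(T_0)$. We have
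\[
e_c\A e_{c'}=\iota(e_{c_0}\A^0e_{c_0'})\oplus\xi_z\,\iota(e_{c_0}\A^0e_{c_0'}).
\]
By Lemma~\ref{lem:cup}, $\mult$ maps $T^L\cong T_0\oplus T_0$ isomorphically onto $J\oplus\xi_zJ$. We may assume $|\hL|\geq2\rho_L$, since otherwise $T=0$.

Each $g\in\G_1\setminus\G_0$ then has an exposed vertex in $\hL\setminus\{z\}$. Let $i$ be the last one. Let $g^+\in\G$ be obtained from $\iota g$ by the saddle which joins $i$ to $z$ and $z+1$ to $g(i)$. For $u\in e_{c_0}\A^0e_g$ and $u'\in e_g\A^0e_{c_0'}$, put
\[
\Sigma(u\otimes u')=\iota(u)1_{\iota g,g^+}\otimes1_{g^+,\iota g}\iota(u').
\]
For $g\in\G_0$, put $\Sigma(u\otimes u')=0$. We claim that this defines a surjection $\Sigma:T_1\to T/\im T^L$.

By Lemma~\ref{lem:slide}(2), it is enough to check that $\Sigma$ is balanced for a saddle $1_{gh}$ with $g,h\in\G_1$. If $g$ or $h$ lies in $\G_0$, then both terms lie in $\im T^L$, because $\iota\G_0\subset\G^L$.

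Otherwise $\gamma_L(g)=\gamma_L(h)$. So the number of vertices of the saddle which lie in $\hL$ is not two. If it is at most one, then $g$ and $h$ have the same last exposed vertex. If it is at least three, then their last exposed vertices have the same partner. In both cases $g^+$ and $h^+$ differ in exactly two arcs. Thus $\iota g,\iota h,h^+,g^+$ form a square of saddles, whose diagonals have length two. By (A2) the two products along each diagonal agree, which is the required identity.

For surjectivity, let $h\in\G\setminus\G^L$ and write $\omega*h=\iota g$. This matching is between $h$ and each of $c,c'$. If $h(z+1)\in\hL$, then $\iota g\in\G^L$, and $[h]\in\im T^L$ by Lemma~\ref{lem:slide}(3). Otherwise $h=g^+$ and $[h]=\Sigma([g])$. The dots at $z$ and $z+1$ act on $[h]$ as the dots at their partners do. The claim follows.

Now let $\tau\in T$ satisfy $\mult(\tau)=0$, and write $\tau\equiv\Sigma(\tau_1)$. By (A2),
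\[
\mult\Sigma(u\otimes u')=(\xi_z+\xi_i)\,\iota(uu')\qquad(g\notin\G_0).
\]
Comparing the coefficients of $\xi_z$ gives $\iota\mult(\tau_1)\in J$. Since $\mult$ is injective on $T_1$, the element $\tau_1$ comes from $T_0$. Hence $\tau\in\im T^L$, and so $\tau=0$. The proof for $R$ is the same.
\end{proof}

A maximal matching is \emph{reduced} if it has no cup inside $L$, $C$ or $R$. Lemma~\ref{lem:cup} applies to every pair in which one matching is not reduced.

\begin{corollary}\label{cor:oneside}
A datum with $\rho_L\leq0$ or $\rho_R\leq0$ is good.
\end{corollary}

\begin{proof}
Say $\rho_R\leq0$. Merging $R$ into $C$ does not change $f$, and afterwards there is at most one reduced matching. If it has no cups, then $\A=\C$. Otherwise Lemma~\ref{lem:circle} applies to it. The result follows from Lemma~\ref{lem:cup} and induction on $|V|$.
\end{proof}

\subsection{Empty middle interval}

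\begin{lemma}\label{lem:empty}
A datum with $C=\varnothing$ is good.
\end{lemma}

\begin{proof}
We use induction on the size of the frame. By Lemma~\ref{lem:cup} we may assume that $c$ and $c'$ are reduced, and then $c=c'$.

Suppose an arc $\omega$ of $c$ meets a platform and joins two vertices which are adjacent, or are the first and last of the frame. Suppose also that the $[g]$ with $\omega\in g$ generate $T$. Delete $\omega$, lowering $\rho_L$ by one if $\omega$ lies inside $\hL$. This does not change $e_c\A e_c$, and the smaller space $T$ maps onto ours. So it suffices to find such an arc.

If $c$ has arcs inside $\hL$, then the innermost one will do, by Lemma~\ref{lem:slide}. Otherwise $c$ consists of a set $P$ of arcs from $\hL$ to $R$, of $\eta_L$ arcs from $\hL$ to $N$, and of $\eta_R$ arcs from $R$ to $N$. Counting vertices shows that every admissible $g$ satisfies
\[
-\eta_R\leq\gamma_L(g)-\gamma_R(g)\leq\eta_L.
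\]
If $\rho_L-\rho_R\geq\eta_L$ or $\rho_R-\rho_L\geq\eta_R$, then one condition defining $f$ implies the other, and Corollary~\ref{cor:oneside} applies. We may therefore assume $0\leq\rho_L-\rho_R<\eta_L$; the remaining case is symmetric. Let $\omega$ be the outermost arc of $c$.

By Lemma~\ref{lem:slide}(3), $T$ is generated by the $[g]$ such that $1_{cg}\neq0$ and no other element of $\G$ is between $g$ and $c$. Fix such a $g$. Let $\beta_L$ consist of its arcs joining two left ends of $P$, and $\beta_R$ of those joining two right ends.

The mirror image $\beta$ of $\beta_L$ under $P$ lies in $\beta_L*c$. So $\beta*g\in\G$ is between $g$ and $c$, which forces $\beta\subset g$. By symmetry, $\beta_L$ and $\beta_R$ are mirror images.

By (A1), every other internal arc of $g$ joins an end of $P$ to a vertex which $c$ joins to $N$. Such arcs cannot occur on both sides. Otherwise the outermost arc of $P$ not meeting $\beta_L$ would lie on a circle of $c\cup g$ which meets $N$ twice.

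Suppose that the first vertex of $\hL$ lies on an internal arc of $g$. Then $\gamma_R(g)=|\beta_R|$ and $\gamma_L(g)=\gamma_R(g)+\eta_L>\rho_L$. Let $\beta'$ consist of the other arcs of $g$ inside $\hL$. The matching $\beta'*c$ lies in $\G$ and is between $g$ and $c$. It differs from $g$, because
\[
\partial(\beta'*c,c)\leq\gamma_L(g)-1<\partial(g,c).
\]
This is a contradiction. So the first vertex is exposed, and $g=\alpha(g)*c$ contains $\omega$.
\end{proof}

\section{Twisted pairs}\label{sec:twist}

For any datum put
\begin{gather*}
\nu=\tfrac12(|V|-k),\qquad\sigma=\nu-\rho_L-\rho_R,\\
v=|C|-\sigma,\qquad\theta=|R|-\nu+\rho_L-\rho_R,\qquad k^\pm=\max(\pm k,0).
\end{gather*}
An admissible matching has exactly $\nu$ arcs whose right end is free. In particular, $f\neq0$ implies $\sigma\geq0$.

A pair $(c,c')$ of reduced matchings is \emph{twisted} if
\begin{itemize}
\item $|C|=\delta\geq1$, and $c$ joins all of $C$ to $L$, while $c'$ joins all of $C$ to $R$;
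\item both have $t\geq1$ cups from $L$ to $R$.
\end{itemize}
If $c$ and $c'$ share $k_L$ rays in $L$ and $k_R$ rays in $R$, then
\begin{equation}\label{eq:tw}
|k|=k_L+k_R+\delta,\qquad|L|=k_L+t+\delta,\qquad|R|=k_R+t+\delta.
\end{equation}
The cups of $c$ are nested around the left end of $C$, and those of $c'$ around its right end. So $c'(c(a))=a+2\delta$ whenever both arcs involved are cups. In this section $(c,c')$ is twisted.

\subsection{Moving an arc}

Given a matching $g$, we say that $c$ \emph{links} $a\in L$ to $b\in R$ if they are the ends of a maximal path formed by arcs of $c$ and internal cups of $g$.

\begin{lemma}\label{lem:move}
Suppose that $g\in\G$ and that $c$ links $a$ to $b$. Then some $g'\in\G$ between $g$ and $c$ joins $c(a)$ to $g(b)$, and contains all arcs of $g$ not meeting $R$. The same holds with $(L,a)$ and $(R,b)$ exchanged, and with $c'$ in place of $c$.
\end{lemma}

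\begin{proof}
Let $\beta_0$ consist of the cups of $g$ inside $L$, and $\beta$ of the arcs of $\beta_0*c$ inside $R$. Put $g'=\beta*g$. It lies in $\G$ by Lemma~\ref{lem:slide}(1). It is between $g$ and $\beta_0*c$, hence between $g$ and $c$. Each excursion of the path from $R$ to $L$ and back is an arc of $\beta$. So $c(a)$ and $g(b)$ are the ends of a path in $g\cup\beta$.
\end{proof}

Applying the lemma first to $c$ and then to $c'$ moves a marked vertex $2\delta$ steps to the right. In the next two proofs, a nonzero class would allow this to be repeated forever.

\begin{proposition}\label{prop:ray}
Suppose $\theta\geq k^+$. Then $T^R\to T$ is surjective, unless $\theta=k^+$, $\sigma=0$ and $\rho_L>k^-$.
\end{proposition}

\begin{proof}
Assume that we are not in the exceptional case, and let $\mathcal Z$ be the set of $g\in\G$ with $[g]\notin\im T^R$. We must show that $\mathcal Z$ is empty. By Lemma~\ref{lem:slide}(3), every element of $\G$ between some $g\in\mathcal Z$ and $c$ or $c'$ lies in $\mathcal Z$.

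Let $g\in\mathcal Z$. Then $g$ is admissible and $g\notin\G^R$. So $\gamma_R(g)=\rho_R$, and the first vertex of $R$ lies on an internal arc. Counting right ends shows that the number of $\vee$-rays of $g$ in $R$ is
\[
\theta+(\gamma_L(g)-\rho_L)+\#\{\text{arcs of $g$ with right end in }C\}.
\]

We claim that this number exceeds $k^+$. If not, then $\theta=k^+$, $\gamma_L(g)=\rho_L$, and no arc has its right end in $C$. Let $\omega\in c'$ be the arc joining the last vertex $z$ of $C$ to the first vertex of $R$. If $g(z)\in R$, then $\omega*g$ lies in $\G^R$ and is between $g$ and $c'$, which is impossible. So all vertices of $C$ lie on $\vee$-rays. Then every arc with a free right end is internal, so $\sigma=0$. Moreover $g$ has at least $k^++\delta$ $\vee$-rays. It therefore has at least $k^-+\delta$ $\wedge$-rays, and so $\rho_L>k^-$. This is the exceptional case, and the claim is proved.

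Let $z_1$ be the $(k^++1)$-st vertex of $N$, and let $z_0=c(z_1)=c'(z_1)\in\Pi$. By the claim, $b=g(z_1)$ is the $(k^++1)$-st exposed vertex of $R$ from the right. The matching $\alpha(g)*c$ also lies in $\mathcal Z$ and has the same arcs inside $R$. So it too joins $z_1$ to $b$.

Thus a path in $c\cup\alpha(g)$ runs from $z_1$ through $z_0$ and $a=g(z_0)\in L$ to $b$. By (A1) it meets $\Pi$ only once. Hence $c$ links $a$ to $b$, and the same argument applies to $c'$.

Lemma~\ref{lem:move} now gives $g'\in\mathcal Z$ with $g'(z_0)=a$ and $g'(z_1)=c(a)$. Applied to $g'$ and $c'$, it gives $g''\in\mathcal Z$ with $g''(z_0)=a+2\delta$. Since $\mathcal Z$ is finite, it is empty.
\end{proof}

\subsection{Many cups from $L$ to $R$}

\begin{proposition}\label{prop:through}
Suppose $k>0$ and $v<0$. If $\mult$ is injective on $T^L$ and on $T^R$, then $(c,c')$ is good.
\end{proposition}

\begin{proof}
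Here $\nu=t+\delta$, so $v<0$ means that $\rho_L+\rho_R<t$.

\emph{Step 1: $T=\im T^L+\im T^R$.} Let $\mathcal Z$ be the set of $g\in\G$ with $[g]$ outside this sum. It has the same closure property as in the previous proof. Each $g\in\mathcal Z$ is admissible and has $\gamma_L(g)=\rho_L$ and $\gamma_R(g)=\rho_R$. So it has at least $\sigma-|C|>0$ arcs from $\hL$ to $R$. Let $(a,b)$ be the outermost one. It is determined by $\alpha(g)$ and the number of arcs from $R$ to $N$.

There is a shortest path from $g$ to $\alpha(g)*c$ through matchings containing $\alpha(g)$. All of them lie in $\mathcal Z$. No saddle on this path, in either direction, involves an arc from $R$ to $N$. Indeed, the other arc of such a saddle would end in $N$, or would be the outermost arc from $\hL$ to $R$. The saddle would then create an arc inside $N$ or a new arc inside $R$.

Hence $(a,b)$ is an arc of $\alpha(g)*c$. As $c$ joins all of $\Pi$ to $N$, the corresponding path avoids $\Pi$. So $c$ links $a$ to $b$, and so does $c'$. By Lemma~\ref{lem:move}, $\mathcal Z$ contains a matching whose outermost arc from $\hL$ to $R$ is $(a,c(a))$. It then contains one for which this arc is $(a+2\delta,c(a))$. So $\mathcal Z$ is empty.

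\emph{Step 2: the two images agree.} Every circle of $c\cup c'$ meets a platform, so $\dim e_c\A e_{c'}\leq1$. We are done unless both $T^L$ and $T^R$ map isomorphically onto $e_c\A e_{c'}\neq0$. In that case it suffices to find $g\in\G^L\cap\G^R$ between $c$ and $c'$, since $[g]$ then spans both images.

By (A1), no circle of $c\cup c'$ meets $N$ twice. So the translation by $2\delta$ must carry the $\delta$ unshared rays of $c'$ to those of $c$. This forces $t=e\delta$ with $e\in\N$. The vertices on the unshared arcs then form $2e+4$ cyclically consecutive groups of $\delta$ vertices: $e+1$ in $L$, one in $C$, $e+1$ in $R$ and one in $N$. They lie on $\delta$ circles, each of which meets every group once. The common orientation labels the groups alternately, starting with $\vee$.

By (A2), both $\G^L$ and $\G^R$ contain a matching between $c$ and $c'$. By Lemma~\ref{lem:between}(2), each of its internal arcs has an end labelled $\wedge$. Therefore
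\begin{equation}\label{eq:bounds}
\rho_L,\rho_R\leq\tfrac t2\quad(e\text{ even}),\qquad\rho_L,\rho_R\leq\tfrac{t+\delta}2-1\quad(e\text{ odd}).
\end{equation}

For $0\leq i\leq\delta$, define $g_i$ as follows. It contains the shared arcs. Around the gaps between consecutive groups it has alternately $i$ and $\delta-i$ nested arcs, with $i$ arcs around the gap between $C$ and $R$.

On the $2e+4$ vertices of one circle, $g_i$ is one of the two matchings $g^\pm$ of cyclic neighbours. There $c\cup g^+$ and $c\cup g^-$ together have $e+3$ circles, one for each face of $c$. A rotation by one step takes $c$ to $c'$ and exchanges $g^+$ with $g^-$. So on each circle
\[
\partial(c,g^\pm)+\partial(g^\pm,c')=e+1=\partial(c,c'),
\]
and $g_i$ is between $c$ and $c'$.

Put $t_i=i\lceil e/2\rceil+(\delta-i)\lfloor e/2\rfloor$. Counting internal arcs shows that $g_i\in\G^L\cap\G^R$ if
\[
t_i-\delta_{i,\delta}\geq\rho_L\qquad\text{and}\qquad t-t_i-\delta_{i,0}\geq\rho_R.
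\]
Now use \eqref{eq:bounds} and $\rho_L+\rho_R<t$. For even $e$, one of $i=0$ and $i=\delta$ works. For odd $e$, take $i=\max(0,\rho_L-\frac{t-\delta}2)$.
\end{proof}

\section{The centralizer of the $\imath$quantum supergroup}\label{sec:main}

We return to blocks, and recall that $j=k-m_0$. The definitions of $\rho_L,\rho_R$ and of the two sets attached to a bipartition give
\begin{equation}\label{eq:four}
\begin{aligned}
r_1&=o_L+|L|-\rho_L,&\qquad r_0&=\chi_C+\chi_R+\sigma+\rho_R,\\
\sa&=\chi_R+|R|-\rho_R,&\qquad\sfb&=o_L+o_C+\sigma+\rho_L.
\end{aligned}
\end{equation}
Conversely, a datum with $|\Pi|=m_1$ and $|N|=m_1+k$ comes from a block if the solution $o_L,o_C,\chi_C,\chi_R$ of \eqref{eq:four} is nonnegative. From \eqref{eq:four} we obtain
\begin{equation}\label{eq:two}
\theta=m_0+\chi_C,\qquad o_L+\chi_R+\sigma=r-j-\rho_L-\rho_R+v.
\end{equation}

\subsection{A lower bound}

\begin{proposition}\label{prop:necessary}
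If a block is bad, then $k\neq0$, $k\neq m_0-m_1$, $r_0\geq1$, $\rho_L,\rho_R\geq1$, and one of the following holds.
\begin{enumerate}
\item $k<0$, $m_0=0$, $v\geq1$ and $\rho_L\geq1-k$.
\item $j=0$, $r_1\geq1$, $v\geq1$ and $\rho_L\geq2$.
\item $1\leq j\leq r-1$, $r_1\geq1$ and $v\geq0$. If $v=0$, then moreover $r_0,r_1\geq2$ and $j\leq r-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{contraction} of a block replaces two consecutive free vertices by $\times$ and $\circ$, in either order. We exclude the case where one lies in $L$ and the other in $R$. Every smaller datum in Lemmas~\ref{lem:cup} and \ref{lem:circle} is the datum of a contraction. A contraction increases none of $\rho_L,\rho_R,v$. We may therefore assume that all contractions of our block are good.

Let $(c,c')$ be a pair which is not good. By Section~\ref{sec:red} we have $\rho_L,\rho_R\geq1$ and $C\neq\varnothing$, and both matchings are reduced. They share no cup from $L$ to $C$ and no cup from $C$ to $R$.

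For a reduced matching, the number of cups from $L$ to $R$ minus the number of rays in $C$ equals $\frac12(|L|+|R|-|C|-|k|)$. One of these two numbers is zero. So $c$ and $c'$ have the same number $t$ of cups from $L$ to $R$. If $t=0$, then one of them has only rays in $R$, and $T=0$ because $\rho_R\geq1$. Hence $t\geq1$, and the pair is twisted, up to order.

In particular $|k|\geq\delta\geq1$ and $x-y\geq\delta\geq1$. Also $r_0\geq\sigma+\rho_R\geq1$ by \eqref{eq:four}. By Lemma~\ref{lem:cup}, the spaces $T^L$ and $T^R$ are computed in contractions, so $\mult$ is injective on them. Proposition~\ref{prop:ray} and \eqref{eq:two} give $m_0\leq\theta\leq k^+$. Moreover, if $\theta=k^+$, then $v=\delta\geq1$ and $\rho_L>k^-$. For $k<0$ this is (1).

Let $k>0$. Then $j\geq0$, and $v\geq0$ by Proposition~\ref{prop:through}. By \eqref{eq:tw}, \eqref{eq:four} and \eqref{eq:two},
\[
t=\rho_L+\rho_R-v,\qquad r_1\geq\sigma+\rho_R,\qquad r-j\geq\sigma+t.
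\]
If $j=0$, then $\theta=k$. As $\theta=k_R+\rho_L-\rho_R$, we get $\rho_L\geq\rho_R+\delta\geq2$, which is (2). If $v=0$, then $\sigma=\delta\geq1$ and $t\geq2$. This gives (3).
\end{proof}

Call a block \emph{sorted} if, in each of the three intervals, the symbols $\times$ come first, then the free vertices, then the symbols $\circ$. Sorting preserves the datum and does not increase the degree.

\begin{lemma}\label{lem:degree}
A sorted bad block has degree
\begin{equation}\label{eq:degree}
\begin{aligned}
\sa\sfb+r_0r_1&+\rho_R(\rho_R+j+m)+\rho_L(\rho_L+j)\\
&+v(o_L+\chi_R+\sigma)+o_L\chi_C+\chi_Ro_C.
\end{aligned}
\end{equation}
Every bad block has degree at least $d_0$.
\end{lemma}

\begin{proof}
We have $f\neq0$ and $v\geq0$. So the block contains the bipartition $(\lambda,\mu)$ with labels
\[
\cdots\times\wedge^{\rho_L}\vee^{|L|-\rho_L}\circ^{o_L}\ \big|\ \times^{\chi_C}\wedge^{\sigma}\vee^{v}\circ^{o_C}\ \big|\ \times^{\chi_R}\vee^{|R|-\rho_R}\wedge^{\rho_R}\circ\cdots.
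\]
The size of a partition is the number of pairs formed by a gap and a larger element of its set. Hence
\begin{align*}
|\lambda|&=\sa\sfb+\rho_L(|L|-\rho_L+\chi_C+v)+o_L(\chi_C+v)+\sigma v,\\
|\mu|&=r_0r_1+\rho_R(|R|-\rho_R+o_C+v)+\chi_R(o_C+v).
\end{align*}
By \eqref{eq:four}, the factors multiplying $\rho_L$ and $\rho_R$ are $\rho_L+j$ and $\rho_R+j+m$. This proves \eqref{eq:degree}.

We now use Proposition~\ref{prop:necessary}. If $v=0$, then \eqref{eq:degree} is at least $D+2j+2=d_0$. If $v\geq1$, then by \eqref{eq:two} it is at least
\[
\sa\sfb+r_0r_1+\rho_R(\rho_R+j+m-1)+\rho_L(\rho_L+j-1)+r-j+1.
\]
Note that $j+m\geq x-y\geq1$. In the cases (1), (2), (3) this expression is at least $D+r+1$, $D+r+3$ and $D+r+j+1$, respectively. Each of these is at least $d_0$.
\end{proof}

\subsection{Sharpness}

Let $t\in\{1,2\}$, and start from free vertices $1,\ldots,2t+3$. Put the first $t+1$ in $L$, the next one in $C$, and the rest in $R$. Let $c$ consist of $t+1$ nested cups followed by a ray. Let $c'$ consist of a ray followed by $t+1$ nested cups.

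To both matchings add $l$ nested cups from $L$ to $C$, placed between the vertices $t+1$ and $t+2$. Likewise add $u$ nested cups from $C$ to $R$, placed between $t+2$ and $t+3$. Finally add $k_L$ rays on the left and $k_R$ rays on the right, where $k_L+k_R=|k|-1$. We keep the numbers of the original vertices. Note that $\partial(c,c')=t+1$.

\begin{lemma}\label{lem:bad}
Suppose $k>m_0-m_1$. The pair $(c,c')$ is not good in each of the following cases.
\begin{enumerate}
\item[(a)] $k>0$ and $(\rho_L,\rho_R)=(1,1)$.
\item[(b)] $k=m_0>0$, $t=2$, $l=k_L=0$ and $(\rho_L,\rho_R)=(2,1)$.
\item[(c)] $k<0=m_0$, $t=1$, $l=k_R=0$ and $(\rho_L,\rho_R)=(1-k,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All matchings written down below contain the added cups and rays.

Consider (a) with $t=2$. Neither $c$ nor $c'$ lies in $\G$. A saddle which raises both $\gamma_L$ and $\gamma_R$ must use two arcs from $\hL$ to $R$. So $c$ has exactly one neighbour $h$ in $\G$, with cups $(12),(34),(56)$. Likewise $c'$ has exactly one neighbour $h'$ in $\G$, with cups $(23),(45),(67)$. Both are between $c$ and $c'$, so $[h]$ and $[h']$ span the degree $3$ part of $T$. Since $\partial(h,h')=3$, there is no relation between them in this degree. But both map to $1_{cc'}$.

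In the other cases define $g\in\G$ as follows.
\begin{itemize}
\item In (a) with $t=1$: cups $(12),(45)$ and a $\vee$-ray at $3$.
\item In (b): cups $(12),(56)$, a $\wedge$-ray at $3$, and $\vee$-rays at $4,7$.
\item In (c): $\wedge$-rays at $1,2$, a $\vee$-ray at $3$, and the cup $(45)$.
\end{itemize}
In each case $g$ has a common orientation with $c$, and one with $c'$. Moreover $\partial(c,g)=2$ and $\partial(g,c')=t+1$. So $g$ is not between $c$ and $c'$. Only the dots on the added cups act nontrivially on $1_{cc'}$, and hence $\mult[g]=0$ by (A2).

We claim that no other element of $\G$ is between $g$ and $c$, or between $g$ and $c'$. In (a), this holds because $c$ and $c'$ have only one arc from $\hL$ to $R$.

In (b) and (c), it holds for $c$ because $\gamma_L(c)=\rho_L-2$. For $c'$, let $\beta$ consist of the arcs of $g$ inside $\hL$. Every $h\in\G$ which has a common orientation with $c'$ contains $\beta$. So $\beta*c'$ is between $h$ and $c'$. The matching $\beta*c'$ is a neighbour of $g$, and it is not in $\G$ since it has no arc inside $R$. Hence $\partial(h,c')\geq\partial(g,c')$, and the claim follows from Lemma~\ref{lem:between}(2).

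By the claim and the grading, taking the coefficient of $1_{cg}$ is a module map from $e_c\A f$ onto the simple $f\A f$-module attached to $g$. The same holds for $1_{gc'}$ and $f\A e_{c'}$. So $[g]\neq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let the ground field have characteristic zero, and let $q$ not be a root of unity. Then $\Psi(\Ui)$ and $\Phi(\HB)$ are each other's centralizers in $\End(\W^{\otimes d})$, unless $Q^2=-q^{2k}$ with $k\in\Z$ and $d\geq d_0(r_0,r_1,m_0,m_1;k)$. In that case \eqref{eq:first} holds and \eqref{eq:second} fails.
\end{theorem}

\begin{proof}
By Section~\ref{sec:first} we may assume \eqref{eq:k}. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:degree}, \eqref{eq:second} holds for $d<d_0$. Suppose $d_0<\infty$. We realize the data of Lemma~\ref{lem:bad} by sorted blocks of degree $d_0$.

For the first two lines of \eqref{eq:d0}, use (c) and (b), respectively. Here $v=1$, and \eqref{eq:four} gives
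\[
\chi_C=0,\qquad\chi_R=r_0-1-u,\qquad o_C=x-y-1-u.
\]
It also gives $o_L=r_1$ in (c) and $o_L=r_1-1$ in (b). Take $u=\min(r_0,x-y)-1$. Then \eqref{eq:degree} equals $D+r+1$ in (c) and $D+r+3$ in (b).

For the third line use (a) with $t=2$, and for the fourth use (a) with $t=1$. In both cases we can write $j-1=i_0+i_1$ with $0\leq i_0\leq r_0-t$ and $0\leq i_1\leq r_1-t$. Take $k_L=i_1$ and $k_R=m_0+i_0$. Then $v=2-t$, and \eqref{eq:four} gives
\begin{gather*}
o_L=r_1-t-i_1-l,\qquad\chi_C=i_0-l,\\
\chi_R=r_0-t-i_0-u,\qquad o_C=m_1+i_1-u.
\end{gather*}
Choose $l$ and $u$ as large as possible with these four numbers nonnegative. Then $o_L\chi_C=\chi_Ro_C=0$, and \eqref{eq:degree} equals $D+2j+2+(2-t)(r-j-t)=d_0$.

Finally, moving the last free vertex one step to the right preserves the datum and raises the degree by one. So there is a bad block in every degree $d\geq d_0$.
\end{proof}

\subsection{The classical limit}

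The failures persist at $q=1$.

\begin{corollary}
Let $X\in\gl(\W)$ be even with $X^2=0$. Suppose that it has $(r_0|r_1)$ Jordan blocks of size two and $(m_0|m_1)$ of size one, and let $\mathfrak g_X$ be its centralizer. If $d\geq d_0(r_0,r_1,m_0,m_1;k)$ for some $k$, then $\End_{\mathfrak g_X}(\W^{\otimes d})$ is not generated by $\mathfrak S_d$ and $X\otimes1^{\otimes(d-1)}$.
\end{corollary}

\begin{proof}
Put $Q=\sqrt{-1}\,q^k$ with $q$ an indeterminate. At $q=1$, the operator $H_0$ on $\W$ is conjugate to $\sqrt{-1}(1+X)$. So the centralizer of $\HB$ is $(\mathfrak g_X^{\otimes d})^{\mathfrak S_d}$, which contains the image of $\mathfrak g_X$. It has dimension $\dim S^d(\mathfrak k)$, so by Lemma~\ref{lem:mackey} it is the specialization of the generic centralizer. Under specialization, the dimension of its centralizer cannot decrease, and that of $\Phi(\HB)$ cannot increase. Now apply Theorem~\ref{thm:main} over $\C(q)$.
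\end{proof}

In particular, a super version of Vust's theorem for principal nilpotent elements (see \cite{CSZ20}) can hold for $\gl(2|2)$ only when $d\leq5$.

\end{document}
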